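\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Zon}{Zon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{$(\roman{enumi})$}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of inscribed zonotopes]{Classification of inscribed zonotopes\\ in dimension nine and above}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B11, 52B12, 52C35, 51F15}
\keywords{inscribed polytopes, zonotopes, permutahedra, simplicial arrangements, root systems}

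\begin{abstract}
We classify the irreducible inscribed zonotopes in every dimension $d\ge9$. They form two explicit families, which deform the classical permutahedra. This proves a conjecture of Manecke and Sanyal for irreducible zonotopes of these dimensions. The list is no longer complete for $d=8$, because of $E_8$.

The main step is an elementary proof that, in dimension $d\ge4$, the 2-faces of an irreducible inscribed zonotope have at most 18 edges. It follows that for $d\ge 5$ all 3-faces are of the conjectured types.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{zonotope} is a Minkowski sum of finitely many segments. It is \emph{inscribed} if its vertices lie on a sphere, and \emph{irreducible} if it is not the Cartesian product of two zonotopes of positive dimension. A product is inscribed exactly when its factors are.

Every root system generates an inscribed zonotope, called a \emph{permutahedron}. Winter \cite{W} proved that these are the only vertex-transitive zonotopes, and that an inscribed zonotope with equal edge lengths is one of them. He left open what happens for arbitrary edge lengths. Sanyal and Manecke had observed that projecting an inscribed zonotope along an edge gives another one. Let us call the result of any number of such steps, starting from a permutahedron, a \emph{projected permutahedron}. The question in \cite[Question 6.1]{W}, later stated as a conjecture in \cite{MS}, is whether every inscribed zonotope is combinatorially equivalent to a projected permutahedron. Equivalently, its hyperplane arrangement should be combinatorially isomorphic to a restriction of a reflection arrangement.

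Manecke and Sanyal \cite{MS} showed that this arrangement is simplicial, and they verified the conjecture for the Gr\"unbaum--Cuntz catalogue of simplicial arrangements of rank three. Assuming the catalogue to be complete, they deduced that each dimension $d\ge 3$ has only finitely many irreducible types. However, Silva \cite{S} has recently constructed a simplicial arrangement outside the catalogue.

Our main result is an unconditional classification up to similarity.

\begin{theorem}\label{main}
An irreducible zonotope of dimension $d\ge9$ is inscribed if and only if it is similar to the zonotope generated by one of the following sets of vectors:
\begin{align}
&\pm a_ia_j(a_je_i-a_ie_j)\quad(0\le i<j\le d);\tag{A}\label{A}\\
&\pm a_ia_j(a_je_i\pm a_ie_j)\quad(1\le i<j\le d),\qquad
 \pm a_i(a_i^2+\gamma)e_i\quad(1\le i\le d).\tag{B}\label{B}
\end{align}
Here the $e_i$ are orthonormal, the $a_i$ are positive, $\gamma\ge-\min_i a_i^2$, and zero vectors are omitted. All these zonotopes are combinatorially equivalent to projected permutahedra.
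\end{theorem}

The $E_8$-permutahedron shows that nine is the least dimension from which on this list is complete. The proof goes through bounds on the faces, which hold in smaller dimensions too.

\begin{theorem}\label{faces}
Let $Z$ be an irreducible inscribed zonotope of dimension $d$.
\begin{enumerate}
\item If $d\ge4$, every $2$-face has at most $18$ edges.
\item If $d\ge5$, every $3$-face is combinatorially equivalent to a projected permutahedron, and every $2$-face has at most $12$ edges.
\item If $d\ge7$, every $2$-face has at most $8$ edges.
\end{enumerate}
\end{theorem}

Part $(i)$ is the central new step. It confines the 3-faces in $(ii)$ to the range in which the catalogue is known to be complete. From there on we use computer-assisted results of Cuntz \cite{C27}, Manecke and Sanyal \cite{MS}, and Cuntz and Heckenberger \cite{CH}, but no new computation. We do not settle the conjecture for $3\le d\le8$.

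\subsection{Overview}
Section~\ref{sec:basics} collects basic properties of inscribed zonotopes. Section~\ref{sec:perm} treats the families \eqref{A} and \eqref{B} and states the classification results we quote. Theorems~\ref{main} and~\ref{faces} are proved in Section~\ref{sec:main}. Section~\ref{sec:norm} applies them to vector configurations and answers a second question from \cite{W}. Section~\ref{sec:open} discusses the remaining dimensions.

\section{Generators, flats and projections}\label{sec:basics}

The first three statements below are known or are standard arguments (see \cite{MS}). Their proofs are in the Appendix.

\subsection{Generators}
As in \cite{W}, we write a full-dimensional zonotope $Z=-Z$ as
\[Z=\Zon(R):=\sum_{r\in R}\conv\{0,r\},\]
where $R=-R$ is finite and $R\cap\RR r=\{r,-r\}$ for all $r\in R$. The elements of $R$ are the \emph{generators}, and a pair $\pm r$ is a \emph{direction}. A \emph{semi-star} is a set $\{r\in R\mid\ip rc>0\}$ with $c$ orthogonal to no generator. The vertices of $Z$ are the sums of the semi-stars.

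A \emph{flat} is a subspace spanned by generators, and a \emph{plane} is a 2-dimensional flat. For a flat $U$ we write $|U|$ for the number of directions in $U$. Up to translation, the faces of $Z$ are the zonotopes $Z_U:=\Zon(R\cap U)$. In particular, a plane $U$ corresponds to 2-faces with $2|U|$ edges. We call $U$ irreducible if $Z_U$ is, that is, if $R\cap U$ does not split into two nonempty orthogonal parts.

We write $Z/U$ for the orthogonal projection of $Z$ along $U$, and $Z/r$ if $U=\RR r$. Its generators are positive multiples of the nonzero projections of the generators of $Z$.

\begin{proposition}\label{criterion}
$Z$ is inscribed if and only if, for every plane $U$ and every $r\in R\cap U$, the sum of the generators in $U$ on one side of $\RR r$ is orthogonal to $r$. In this case $Z_U$ and $Z/U$ are inscribed for all flats $U$.
\end{proposition}

\begin{lemma}\label{angle}
Let $Z$ be inscribed and let $r,s$ be independent generators. Suppose that $\ip rs<0$, or that $\ip rs=0$ and the plane of $r$ and $s$ has a third direction. Then $\lambda r+\mu s$ is a generator for some $\lambda,\mu>0$. In particular, if a plane has only two directions, they are orthogonal.
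\end{lemma}

\subsection{Bases}
The \emph{base} of a semi-star consists of those elements which span extreme rays of its cone. The \emph{graph} of a base joins two elements if they are not orthogonal.

\begin{proposition}\label{bases}
Let $Z$ be inscribed.
\begin{enumerate}
\item Every base is a basis of $\RR^d$, with pairwise nonpositive inner products.
\item The graph of any base is connected if and only if $Z$ is irreducible.
\item Let $U$ be a flat. Given bases $\Delta'$ of $Z_U$ and $\Delta''$ of $Z/U$, there is a base $\Delta\supseteq\Delta'$ of $Z$ whose other elements project to positive multiples of the elements of $\Delta''$.
\item If $Z$ is irreducible, then so is every $Z/U$, and every irreducible flat lies in irreducible flats of all larger dimensions up to $d$.
\end{enumerate}
\end{proposition}

\subsection{Incidences}
We need two theorems that hold for all zonotopes. For $d=3$, the first is the Sylvester--Gallai theorem.

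\begin{theorem}[Hansen \cite{H}]\label{hansen}
If $d\ge3$, there is a $(d-1)$-flat in which all directions but one lie in a $(d-2)$-flat.
\end{theorem}

\begin{theorem}[Langer {\cite[Proposition 11.3.1]{L}}]\label{langer}
Let $V$ be a $3$-flat with $|V|=k$ in which every plane has at most $2k/3$ directions. Then $\sum_U|U|\ge k(k+3)/3$, where $U$ runs over the planes in $V$.
\end{theorem}

\section{Permutahedra and their projections}\label{sec:perm}

\subsection{The classical types}
We say that $Z$ has \emph{type $A_d$} if its directions are those of the vectors $f_i-f_j$, for affinely independent points $f_0,\dots,f_d$. It has \emph{type $D_d^k$}, where $0\le k\le d$, if its directions are those of
\begin{equation}\label{Ddk}
f_i\pm f_j\quad(1\le i<j\le d),\qquad 2f_i\quad(1\le i\le k)
\end{equation}
for a basis $f_1,\dots,f_d$. Note that $A_3=D_3^0$. Projecting the $D_{d+k}$-permutahedron along $e_i-e_{d+i}$ for $1\le i\le k$ gives type $D_d^k$.

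The inscribed realizations of these types were studied in \cite{MS}, and their directions also occur in the deformed root systems of Chalykh and Veselov \cite{CV}. We derive the form we need.

\begin{proposition}\label{classical}
Let $d\ge4$. Up to similarity, the inscribed zonotopes of type $A_d$ are those in \eqref{A}, and the inscribed zonotopes of the types $D_d^k$ are those in \eqref{B}.
\end{proposition}

\begin{proof}
Let $Z$ be inscribed with generators $w_{ij}(f_i-f_j)$, where $w_{ij}=w_{ji}>0$. By Lemma~\ref{angle} we have $f_i-f_j\perp f_k-f_l$ for distinct indices. Hence $q_i:=\ip{f_i-f_j}{f_i-f_k}$ does not depend on $j$ and $k$, and it is positive by the same lemma. As $\|f_i-f_j\|^2=q_i+q_j$, we may assume $f_i=e_i/a_i$ with $a_i^2=1/q_i$. In the plane belonging to $i,j,k$, the condition of Proposition~\ref{criterion} reads $w_{ik}q_i=w_{jk}q_j$. So $w_{ij}$ is proportional to $a_i^2a_j^2$, which gives \eqref{A}.

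Now let the generators be $\pm w_{ij}^\pm(f_i\pm f_j)$ and $\pm w_if_i$, with $w_i=0$ for $i>k$. From $f_i\pm f_j\perp f_l\pm f_m$ we see that the $f_i$ are orthogonal, say $f_i=e_i/a_i$. The previous calculation, applied to the points $\pm f_i,\pm f_j,\pm f_l$, shows that $w_{ij}^\pm=a_i^2a_j^2$ after rescaling $Z$. In the plane of $f_i$ and $f_j$ the condition then reads
\[w_i/a_i^2-a_i^2=w_j/a_j^2-a_j^2.\]
Calling this common value $\gamma$, we obtain \eqref{B}.

In both families all other planes have just two directions, which are orthogonal. So the zonotopes \eqref{A} and \eqref{B} are indeed inscribed.
\end{proof}

\subsection{Known classifications}
Cuntz \cite{C27} determined all simplicial arrangements of at most 27 lines, adding four to Gr\"unbaum's catalogue \cite{G}. Manecke and Sanyal \cite{MS} determined which members of the catalogue belong to inscribed zonotopes. Together these results give the following.

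\begin{theorem}[\cite{C27,MS}]\label{small}
An inscribed $3$-dimensional zonotope with at most $27$ directions is combinatorially equivalent to a projected permutahedron.
\end{theorem}

The next facts can be read from the lists of restrictions of reflection arrangements in \cite[Section 6.4 and Appendix C]{OT}.

\begin{proposition}\label{list}
Consider an irreducible $3$-dimensional projected permutahedron.
\begin{enumerate}
\item Each of its planes has at most $6$ directions.
\item If it has at most $15$ directions, then either it is the $H_3$-permutahedron, with exactly $15$, or it has at most $13$ and they are rational in a suitable basis.
\item If it has at most $9$ directions, it has type $D_3^k$ for some $k$.
\end{enumerate}
\end{proposition}

A zonotope which is combinatorially equivalent to one of type $D_3^k$ has that type itself. Indeed, projectively its directions are the six points of a complete quadrilateral and $k$ intersections of its diagonals.

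We call an inscribed zonotope \emph{crystallographic} if its directions can be rescaled so that all bases generate the same lattice. This says that its arrangement is crystallographic in the sense of \cite{Ccr}.

\begin{theorem}[Cuntz--Heckenberger \cite{CH}, see also \cite{Ccr}]\label{cryst}
An irreducible crystallographic arrangement of rank $d\ge9$ is linearly isomorphic to the arrangement of type $A_d$ or of some type $D_d^k$.
\end{theorem}

\section{Inscribed zonotopes}\label{sec:main}

In this section $Z$ is an irreducible inscribed zonotope of dimension $d$.

\subsection{Roadmap}
We fix a plane $U$ and view the other generators as points, arranged in layers parallel to $U$. The convex hull of a layer is a single point or a polygon with at least $|U|$ vertices. In dimension four, Lemma~\ref{angle} forces further points between two such polygons. We choose one of them extremally, in the spirit of Kelly's proof of the Sylvester--Gallai theorem \cite{Cox}. It makes an acute angle with at most four vertices of each polygon. On the other hand, it makes an acute angle with at least $\lfloor|U|/2\rfloor$ vertices of one of them. This gives $|U|\le9$.

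A bound for planes in one dimension gives a bound for 3-flats in the next. We use this three times, until only the types $D_3^k$ are left. Finally, we glue the lattices of the 3-flats together and apply Theorem~\ref{cryst}.

\subsection{Layers and slabs}
Let $U$ be a plane with $m:=|U|\ge3$. The lines $r^\perp\cap U$, for $r\in R\cap U$, cut $U$ into $2m$ closed \emph{sectors}. If $n$ is a positive multiple of a generator of $Z/U$, its \emph{layer} is
\[S(n):=\{x\in U\mid x+n\text{ is a positive multiple of a generator of }Z\}.\]
The layer is \emph{trivial} if it equals $\{0\}$, which happens exactly when the flat $U+\RR n$ is reducible.

\begin{lemma}\label{layer}
Let $\Pi$ be the convex hull of a nontrivial layer. Every vertex $x$ of $\Pi$ is nonzero, and its outer normal cone is the union of one or two sectors, each containing $x$. Consequently:
\begin{enumerate}
\item $\Pi$ is a polygon with $N\ge m$ vertices, and $\ip xy\le\|x\|^2$ for every vertex $x$ and all $y\in\Pi$.
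\item Every closed linear half-plane of $U$ contains at least $\lfloor m/2\rfloor$ vertices.
\item Exactly $2m-N$ vertices have two sectors. We call them \emph{wide}. For a wide vertex $x$ there is exactly one direction $\pm r$ of $U$ with $(x+\RR r)\cap\Pi=\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sector has the form $C=\{c\in U\mid\ip c\alpha\le0,\ \ip c\beta\le0\}$ for a base $\alpha,\beta$ of $Z_U$. Extend this to a base $\alpha,\beta,\delta$ of the flat $U+\RR n$, where $\delta$ is a positive multiple of $x+n$. Then $S(n)\subset x+\cone\{\alpha,\beta\}$, so $x$ is a vertex whose normal cone contains $C$. By Proposition~\ref{bases} $(i)$ and $(ii)$ we have $x\in C$ and $x\neq0$. The sectors cover $U$, and a nonzero vector lies in at most two of them. This proves the first statement, and $(i)$ and $(iii)$ follow.

A closed half-plane contains $m$ consecutive boundary rays of sectors. So it contains $\lfloor m/2\rfloor$ sectors that pairwise meet only in $0$, which gives $(ii)$.
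\end{proof}

Let $Y\supset U$ be an irreducible 4-flat, and let $n_1,n_2,\dots$ be the generators of the polygon $Z_Y/U$ in cyclic order. This polygon is irreducible. So it has at least three directions, and consecutive generators make an acute angle. Two consecutive layers cannot both be trivial, since otherwise the base $n_i,-n_{i+1}$ would lift to a base of $Z_Y$ with a disconnected graph.

\begin{definition}
Suppose that $S(n_1)$ is nontrivial, and put $n:=n_1$.
\begin{enumerate}
\item If $S(n_2)$ is nontrivial, put $n':=-n_2$.
\item If $S(n_2)$ is trivial, let $n'$ be the positive multiple of $-n_3$ for which $n-n'$ is parallel to $n_2$.
\end{enumerate}
For $y\in U$ and $t\in\RR$ write $(y,t):=y+(1-t)n+tn'$. The set $S$ of all $(y,t)$ which are positive multiples of generators is a \emph{slab}, of the \emph{first} or \emph{second kind} respectively.
\end{definition}

All points of $S$ have $0\le t\le1$. Those with $0<t<1$ are called \emph{inner}. The ends $S_0$ and $S_1$ of the slab are copies of the nontrivial layers $S(n)$ and $S(n')$, whose convex hulls we denote by $\Pi_0$ and $\Pi_1$. Every generator in $Y$ lies in $U$ or is a multiple of a point of $S$, except for the generators $\pm n_2$ in a slab of the second kind. With $\rho:=-\ip n{n'}$ we have
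\[\ip{(x,0)}{(y,1)}=\ip xy-\rho.\]
For the first kind, $\rho>0$. For the second kind, we call two points $(y,t)$ and $(y,t')$ a \emph{vertical pair}.

\begin{lemma}\label{rules}
Let $p,q\in S$.
\begin{enumerate}
\item If $\ip pq<0$, then $S$ has a point strictly between $p$ and $q$.
\item Let $p\in S_i$ and $q\notin S_i$ not be a vertical pair. If $\ip pq>0$, then $S$ has a point beyond $q$ on the ray from $p$ through $q$.
\item If $(x,0),(y,1)\in S$ are not a vertical pair, then $\ip xy\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ is Lemma~\ref{angle}. In $(ii)$, that lemma gives a generator $\mu q-\lambda p$ with $\lambda,\mu>0$. If $\lambda=\mu$, it lies in $U$ or the pair is vertical, and both are excluded. If $\lambda>\mu$, we get a point of $S$ beyond $p$, and so with $t\notin[0,1]$. Hence $\lambda<\mu$, which gives a point beyond $q$. Part $(iii)$ follows from $(ii)$.
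\end{proof}

\begin{lemma}\label{prism}
Let $S$ be of the second kind, and let $S^*:=\{y\mid (y,t)\in S\text{ for some }t\}$.
\begin{enumerate}
\item $\Pi_0=\Pi_1=\conv S^*=:\Pi$.
\item If $y\in S^*$ is not a vertex of $\Pi$, then $S$ has an inner point $(y,t)$.
\item Nonadjacent vertices $x,y$ of $\Pi$ satisfy $\ip xy<\rho$. Hence every open diagonal of $\Pi$ contains a point of $S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For every base $\alpha,\beta$ of $Z_U$ and either sign, $\alpha,\beta,\pm n_2$ is a base of the flat $U+\RR n_2$. Extend it to a base of $Z_Y$ by a positive multiple of some $p\in S$. Then $S\subset p+\cone\{\alpha,\beta,\pm n_2\}$, so $p$ lies in $S_0$ for one sign and in $S_1$ for the other. Thus a generic linear function on $U$ has the same maximum on $S^*$, $\Pi_0$ and $\Pi_1$.

$(ii)$ By symmetry we may assume $(y,1)\in S$. Lemma~\ref{rules} $(iii)$ gives $\ip xy\le\rho$ for all vertices $x$, and so $\|y\|^2\le\rho$. As $(y,1)$ is not orthogonal to $n_2$, their plane has a third direction, that is, $S$ has a second point $(y,t)$. If this point is not inner, then $t=0$ and $\ip{(y,0)}{(y,1)}\le0$. Now Lemma~\ref{angle} gives a point in between.

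$(iii)$ Suppose that $\ip xy=\rho$. The function $\ip x{\cdot}$ is at least $\rho$ on the segment $xy$, by Lemma~\ref{layer} $(i)$. It is at most $\rho$ on the diagonal joining the two neighbors of $x$. These segments cross in their interiors, so the function is constant on both. This contradicts $x\ne0$. The last assertion follows from Lemma~\ref{rules} $(i)$.
\end{proof}

\subsection{2-dimensional faces}

\begin{theorem}\label{nine}
If $d\ge4$, then every plane has at most $9$ directions.
\end{theorem}

\begin{proof}
Suppose that $m=|U|\ge10$. Choose an irreducible 4-flat containing $U$, and a slab $S$ in it. We have $\rho>0$ for the second kind as well, because among five or more nonzero vectors in $U$ some two have a positive inner product. By Lemma~\ref{layer} $(ii)$ there are vertices $x$ of $\Pi_0$ and $y$ of $\Pi_1$ with $\ip xy\le0<\rho$. So inner points exist.

Choose a linear function on $U$ which separates the finitely many $U$-components of points of $S$. Add a multiple of $t$ to obtain a function $c$ with the same maximum on $S_0$ and on $S_1$. For the second kind, this multiple is zero. Let $\sigma$ be an inner point that maximizes $c$ among all inner points. Call a point $p\in S$ \emph{high} if $c(p)\ge c(\sigma)$. In this proof we identify the vertices of $\Pi_i$ with points of $S_i$.

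\smallskip
\emph{Claim: at most four vertices of $\Pi_0$ have a positive inner product with $\sigma$.}

\smallskip
Let $p$ be such a vertex, and assume that it is not high. Then $p,\sigma$ is not a vertical pair. By Lemma~\ref{rules} $(ii)$, the ray from $p$ through $\sigma$ contains a further point $q\in S$. As $c(q)>c(\sigma)$, this point is not inner. So $p$ is the image of a point $q\in S_1$ with $c(q)>c(\sigma)$ under the central projection from $\sigma$. It suffices to show that $\Pi_0$ has at most two high vertices, and at most two vertices which are such images.

\emph{First kind.} Let $p_i$ be the maximizer of $c$ on $S_i$. If $c(\sigma)\ge c(p_0)=c(p_1)$, then there is at most one high vertex and no point $q$. Otherwise every high point $p\in S_0$ is orthogonal to $p_1$. Indeed, $\ip p{p_1}\le0$ by Lemma~\ref{rules} $(iii)$, and a negative value would give an inner point between $p$ and $p_1$ at which $c$ exceeds $c(\sigma)$. Since $\rho\ne0$, the equation $\ip{(x,0)}{p_1}=0$ defines a line or the empty set. So the high points of $S_0$ are collinear. By symmetry the high points of $S_1$ are collinear too, and so are their images. A line contains at most two vertices of $\Pi_0$.

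\emph{Second kind.} By Lemma~\ref{prism} $(ii)$ and the choice of $\sigma$, each point $q$ is a vertex. So it suffices to show that $\Pi$ has at most two high vertices. Two distinct high vertices $x,y$ satisfy $\ip xy=\rho$, since otherwise $c$ would exceed $c(\sigma)$ at an inner point between $(x,0)$ and $(y,1)$. Three high vertices would therefore have a Gram matrix with all off-diagonal entries equal to $\rho>0$. Its diagonal entries are at least $\rho$ by Lemma~\ref{layer} $(i)$. At most one of them equals $\rho$, because the vertices are distinct. Such a matrix is positive definite, which is impossible as $\dim U=2$. This proves the claim.

\smallskip
The claim holds for $\Pi_1$ by symmetry. Write $\sigma=y+\nu$ with $y\in U$ and $\nu=(1-t)n+tn'\neq 0$. One of $\ip\nu n$ and $\ip\nu{n'}$ is positive, say the first. Then
\[\ip{(x,0)}\sigma=\ip xy+\ip n\nu>0\]
for every vertex $x$ of $\Pi_0$ with $\ip xy\ge0$. By Lemma~\ref{layer} $(ii)$ there are at least five such vertices, a contradiction.
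\end{proof}

\subsection{3-dimensional faces}

\begin{lemma}\label{step}
Let $L\ge4$. Suppose that in all irreducible inscribed zonotopes of dimension $d$ or $d-1$, every plane has at most $L$ directions. Let $V$ be a $3$-flat of $Z$. Then each generator in $V$ lies in at most $L$ planes of $V$, and $|V|\le3L-3$.
\end{lemma}

\begin{proof}
The planes of $V$ through $r$ correspond to the directions in the image of $V$ in $Z/r$. This image is a plane, and $Z/r$ is irreducible and inscribed, which proves the first assertion. If $k=|V|>3L-3$, then $L\le2k/3$. So Theorem~\ref{langer} gives $kL\ge k(k+3)/3$, a contradiction.
\end{proof}

\begin{theorem}\label{six}
If $d\ge5$, then every $3$-face of $Z$ is combinatorially equivalent to a projected permutahedron, and every plane has at most $6$ directions.
\end{theorem}

\begin{proof}
By Theorem~\ref{nine} and Lemma~\ref{step}, every 3-flat has at most 24 directions. So Theorem~\ref{small} applies. A plane with more than two directions lies in an irreducible 3-flat, and Proposition~\ref{list} $(i)$ gives the bound.
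\end{proof}

Two dimensions higher, this bound also applies to the projections of a slab.

\begin{theorem}\label{four}
If $d\ge7$, then every plane has at most $4$ directions.
\end{theorem}

\begin{proof}
Suppose that $m=|U|\ge5$.

\emph{Step 1: there is a slab of the second kind.} By the Sylvester--Gallai theorem, $Z/U$ has a plane with only two directions $\pm n,\pm n'$. For $x\in S(n)$ and $y\in S(n')$, the plane of $x+n$ and $y+n'$ has only two directions as well. Lemma~\ref{angle} gives $\ip n{n'}=0$ and then $\ip xy=0$. As a nontrivial layer spans $U$, one of the two layers is trivial.

So layers of both sorts occur. Since $Z/U$ is irreducible, it has a generator $\zeta$ with trivial layer which is not orthogonal to some generator with nontrivial layer. Together with $U$, these two span an irreducible 4-flat $Y$. Let $S$ be a slab in $Y$ with $n_2=\zeta$, and let $x_0,\dots,x_{N-1}$ be the vertices of $\Pi$ in cyclic order.

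Let $V^*$ be the image of $Y$ in $Z/\zeta$. This is an irreducible 3-flat with $m+\#S^*$ directions. Call a line in $U$ \emph{regular} if it is parallel to a generator in $U$, and \emph{irregular} if it is not regular but contains two points of $S^*$. The planes of $V^*$ through the generator belonging to $y\in S^*$ correspond to the regular and irregular lines through $y$. As $d-2\ge5$, Theorem~\ref{six} and Lemma~\ref{step} apply to $Z/\zeta$ and give:
\begin{equation}\label{sixlines}
|V^*|\le15,\quad\text{and each $y\in S^*$ lies on at most six regular or irregular lines.}
\end{equation}

\emph{Step 2: $N=m=5$.} By a \emph{chord} we mean an edge or a diagonal of $\Pi$. The chords at a vertex account for $N-1$ of the lines in \eqref{sixlines}, and a wide vertex has one more. Call the vertex \emph{full} if this makes at least six. The chords at a full vertex cover $S^*$.

By Lemma~\ref{prism} $(iii)$, the open diagonal $x_{i-1}x_{i+1}$ contains a point of $S^*$. If $x_j$ is full and $j\notin\{i-1,i,i+1\}$, this point must lie on $x_jx_i$. That is possible for only one $j$. Hence any $N-3$ consecutive vertices include at most one full vertex. But for $N\ge7$ all vertices are full, and for $N=6$ at least $2m-6\ge4$ are. So $N=5$, and then $m=5$.

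Now all vertices are wide, so the ten boundary rays of the sectors alternate between rays through vertices and normals of edges. Thus the regular line meeting $\Pi$ only in $x_i$ is parallel to the opposite edge. Moreover, by \eqref{sixlines} each point of $S^*$ lies on at most one irregular line.

\emph{Step 3: all diagonals are regular.} Suppose that $x_4x_1$ is irregular. Let $\beta\in U$ be a generator such that $x_0+\RR\beta$ meets $\Pi$ only in $x_0$. After exchanging $x_1$ and $x_4$ if necessary, the line $x_1+\RR\beta$ strictly separates $x_0$ from $x_4$. By Lemma~\ref{layer} $(i)$, $\beta$ is not orthogonal to $x_1$. So this line contains a second point $w\in S^*$, by Lemma~\ref{angle} applied in $V^*$.

If $w$ were not on the edge $x_4x_0$, the parallel to $x_4w$ through $x_0$ would meet $\Pi$ only in $x_0$. Since $x_4w$ is not parallel to $\beta$, it would be a second irregular line through $x_4$. So $w$ lies in the open edge $x_4x_0$.

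The five open diagonals contain at least three further points of $S^*$, as no three of them are concurrent. Hence $|V^*|\ge5+5+1+3=14$. By Proposition~\ref{list} $(ii)$, $V^*$ has the combinatorial type of $H_3$. But as in Lemma~\ref{layer}, $V^*$ has a base consisting of the generator belonging to $x_0$ and two generators in $U$, one of them parallel to $x_4x_0$. Two of the three planes spanned by this base have at least four directions. In $H_3$ they have two, three and five directions, a contradiction.

\emph{Step 4: conclusion.} By Steps 2 and 3, each diagonal of $\Pi$ is parallel to the edge disjoint from it. Such a pentagon is affinely regular, and these incidences between its vertices and the five directions of $U$ cannot be realized over $\mathbb Q$. They occur in the irreducible 3-flat spanned by $S_0$, which has $5+\#S_0\le|V^*|\le 15$ directions. By Proposition~\ref{list} $(ii)$ it has exactly 15. Therefore $(y,0)\in S$ for all $y\in S^*$.

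Take $y\in S^*$ in the open diagonal $x_0x_2$. For at least one $x\in\{x_3,x_4\}$, the line $xy$ contains no chord. This line is irregular, since the regular lines through a vertex which meet $\Pi$ again are its four chords. Let $y'$ be the point of $S^*\setminus\{x\}$ on this line closest to $x$. Lemma~\ref{rules}, applied to $(y',0)$ and $(x,1)$, gives $\ip x{y'}=\rho$. By Lemma~\ref{prism} $(iii)$, $y'$ then lies in the triangle formed by $x$ and its two neighbors.

Let $x'$ be a vertex not adjacent to $x$. The only chord at $x'$ that could contain $y'$ is $x'x$, and it does not. So $y'x'$ is a second irregular line through $y'$, a contradiction.
\end{proof}

Theorems~\ref{nine}, \ref{six} and~\ref{four} together give Theorem~\ref{faces}.

\subsection{The general case}
From now on $d\ge9$. By Theorem~\ref{four}, Lemma~\ref{step} holds with $L=4$, both for $Z$ and for each $Z/r$. By Theorem~\ref{small} and Proposition~\ref{list} $(iii)$, every irreducible 3-flat of $Z$ has type $D_3^k$.

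Let $U$ be a plane with four directions. We see from \eqref{Ddk} that each nontrivial layer consists of the vertices of a parallelogram, possibly with its center. Two directions of $U$ are parallel to its edges. The other two are parallel to its diagonals, and we call them the \emph{diagonal pair}.

\begin{lemma}\label{pair}
The diagonal pair is the same for all nontrivial layers of $U$.
\end{lemma}

\begin{proof}
Any two nontrivial layers lie in an irreducible 4-flat. Going around its layers in cyclic order, it suffices to compare the two ends of a slab. For the second kind they have the same convex hull.

Suppose that the ends of a slab of the first kind have different diagonal pairs. As in the proof of Theorem~\ref{nine}, some vertex $p$ of $\Pi_0$ and some vertex $q$ of $\Pi_1$ have an inner point $\sigma=(1-t)p+tq$ between them. The rest of the argument is affine. Choose affine coordinates $(u_1,u_2,t)$ in which the directions of $U$ are $(1,0)$, $(0,1)$ and $(1,\pm1)$, and the vertices are
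\[(\pm a,0),\ (0,\pm a)\quad\text{for }\Pi_0,\qquad(\pm b,\pm b)\quad\text{for }\Pi_1,\]
with $a,b>0$. We may assume $p=(a,0)$ and $q=(\pm b,b)$.

Project along the direction $(1,0)$, that is, along the diagonal through $p$. The vertices of $\Pi_0$ go to $-a,0,a$ at height $0$, and those of $\Pi_1$ go to $\pm b$ at height $1$. The point $-b$ at height $1$ already lies in four planes of the projected 3-flat. These are given by the horizontal line and by its lines to the three points at height $0$. By Lemma~\ref{step}, the image of $\sigma$ lies on one of these four lines. It also lies strictly between $0$ at height $0$ and $b$ at height $1$, so only the line to $a$ is possible. Thus $tb=(1-t)a-tb$, and $t=a/(a+2b)$.

Now project along the diagonal through $q$. The vertices of $\Pi_1$ go to $-2b,0,2b$, and those of $\Pi_0$ go to $\pm a$. The same argument gives $1-t=2b/(2b+2a)$, that is, $t=a/(a+b)$. The two values of $t$ differ, a contradiction.
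\end{proof}

Every irreducible plane now has a \emph{standard scaling} of its generators, unique up to a common factor. For three directions it has the form $\pm u,\pm v,\pm(u+v)$. For four directions it is $\pm f_1\pm f_2,\pm2f_1,\pm2f_2$, with $f_1,f_2$ along the diagonal pair. The vectors \eqref{Ddk} give a scaling of each irreducible 3-flat which is standard on all its irreducible planes. We call it standard too.

\begin{theorem}\label{lattice}
If $d\ge9$, then $Z$ is crystallographic.
\end{theorem}

\begin{proof}
Call a positive rescaling of a base \emph{good} if any two non-orthogonal elements belong to a standard scaling of their plane. Any three elements with a connected graph then belong to a standard scaling of their 3-flat.

Let $\Delta$ be good and let $\alpha\in\Delta$. Replacing $\alpha$ by $-\alpha$ in the semi-star gives an adjacent semi-star. By Proposition~\ref{bases} $(iii)$, its base consists of $-\alpha$ and, for each $\beta\in\Delta\setminus\{\alpha\}$, the generator next to $\alpha$ in $\cone\{\alpha,\beta\}$. Scale this generator as $\beta'=\beta+c\alpha$. If $\beta\perp\alpha$, then $c=0$ by Lemma~\ref{angle}. Otherwise $c\in\{1,2\}$, and $\beta'$ belongs to the standard scaling that contains $\alpha$ and $\beta$. So the new scaled base generates the same lattice as $\Delta$.

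The new base is also good. This is clear for the pairs $-\alpha,\beta'$. Consider a pair $\beta_1',\beta_2'$. If $\alpha,\beta_1,\beta_2$ have a connected graph, both vectors belong to one standard scaling of the 3-flat. Otherwise the pair is orthogonal or equal to $\beta_1,\beta_2$.

The edge graph of a zonotope is connected. So if one base has a good scaling, then all bases have good scalings generating the same lattice. Rescaling each generator to a primitive vector of this lattice then shows that $Z$ is crystallographic.

It remains to find one good base. We do so for every irreducible flat, by induction on its dimension $k$, the case $k\le2$ being clear. By Theorem~\ref{hansen} and Lemma~\ref{angle}, the flat contains a $(k-1)$-flat whose generators are those of a $(k-2)$-flat and one pair $\pm\zeta$ orthogonal to it. So it has a base $\Delta'\cup\{\zeta,\delta\}$ in whose graph $\zeta$ is adjacent only to $\delta$. Then $\Delta'\cup\{\delta\}$ is a base of an irreducible $(k-1)$-flat. It has a good scaling, by induction and the preceding paragraphs. Scaling $\zeta$ to match $\delta$ completes the proof.
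\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be irreducible and inscribed, with $d\ge9$. By Lemma~\ref{angle}, any direct sum decomposition of its generators is orthogonal, so its arrangement is irreducible. By Theorems~\ref{lattice} and~\ref{cryst}, $Z$ has type $A_d$ or $D_d^k$. These are types of projected permutahedra, and Proposition~\ref{classical} gives both the explicit form and the converse.
\end{proof}

Type $A_d$ has $d(d+1)/2$ directions, and type $D_d^k$ has $d(d-1)+k$. In \eqref{B}, $k$ is the number of indices with $a_i^2+\gamma>0$.

\begin{corollary}
For $d\ge9$ there are exactly $d+2$ combinatorial types of irreducible inscribed $d$-dimensional zonotopes.
\end{corollary}

\section{Semi-stars of equal norm}\label{sec:norm}

Winter \cite[Section 5]{W} showed that a centrally symmetric set of unit vectors is a root system if the sums of all its semi-stars have the same length. These sums are the vertices of the zonotope. So Theorem~\ref{main} describes what happens for vectors of arbitrary length.

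\begin{corollary}
Let $R=-R$ be a finite spanning subset of $\RR^d\setminus\{0\}$, $d\ge9$, with $R\cap\RR r=\{\pm r\}$ for all $r\in R$. Assume that $R$ does not split into two orthogonal parts. Then the sums of all semi-stars have the same length if and only if $R$ is similar to \eqref{A} or \eqref{B}.
\end{corollary}

He also asked whether central symmetry can be dropped instead \cite[Question 6.4]{W}. That is, let $T$ be a finite set of unit vectors whose sums over all generic half-spaces have the same length. Must $T\cup-T$ be a root system? Family \eqref{A} shows that the answer is no.

\begin{example}
In \eqref{A} take $d=3$, $a_1=a_2=a_3=1$ and $a_0^2(a_0^2+1)=8$. The calculation in Proposition~\ref{classical} shows that this zonotope is inscribed. The six generators involving $e_0$ have length $\sqrt8$, and the others have length $\sqrt2$. Let $T$ consist of the normalizations of those six and of $e_1-e_2$, $e_2-e_3$, $e_3-e_1$.

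Then $\sum_{r\in T}\conv\{0,r\}$ is similar to our zonotope. It is centered at the origin, because the elements of $T$ sum to zero. Hence all half-space sums have the same length. But the normalizations of $e_0-a_0e_1$ and $e_0-a_0e_2$ lie in a plane with three directions and have inner product $1/(1+a_0^2)\ne1/2$. So $T\cup-T$ is not a root system.
\end{example}

\section{Related problems and open questions}\label{sec:open}

A counterexample to the conjecture of Manecke and Sanyal must have an irreducible factor of dimension between three and eight which is itself a counterexample. For $5\le d\le8$, Theorem~\ref{six} already determines the possible 3-faces. What our method lacks there is an analogue of Lemma~\ref{pair}. A plane with four or six directions can carry more than one lattice, and one would have to choose these lattices consistently.

Below dimension five, the obstacle is that Theorem~\ref{nine} needs two independent layers.

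\begin{question}
Does every face of an irreducible inscribed 3-dimensional zonotope have at most 20 edges?
\end{question}

The conjecture predicts at most 12. The weaker bound would let us apply Lemma~\ref{step} with $L=10$, which gives exactly the 27 directions allowed in Theorem~\ref{small}. Theorem~\ref{six} would then hold for $d\ge4$, and Theorem~\ref{lattice} for $d\ge8$.

Our proof of Theorem~\ref{nine} uses the circumsphere only through Lemma~\ref{angle}, applied to $Z$ and its projections. The arrangements of Euclidean $\vee$-systems satisfy the same angle condition \cite{BPV}.

\begin{question}
Let $d\ge9$. Does every irreducible configuration in $\RR^d$ that satisfies the conclusion of Lemma~\ref{angle} have type $A_d$ or $D_d^k$?
\end{question}

\appendix
\section{Proofs for Section 2}

\begin{proof}[Proof of Proposition~\ref{criterion}]
A circumsphere of $Z$ is centered at the origin. An edge parallel to $r$ has the form $\conv\{w-r,w+r\}$, where $w$ is the sum of the generators $s$ with $\ip sc>0$, for a generic $c\in r^\perp$. Since the edge graph is connected, $Z$ is inscribed if and only if always $\ip wr=0$.

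For a polygon, this is the stated condition. It is necessary because faces of inscribed polytopes are inscribed. It is sufficient because $w$ splits into one such sum for each plane through $r$. Finally, if $Z$ is inscribed, the points $w$ are the vertices of $Z/r$, and $\|w\|^2+\|r\|^2$ is the squared circumradius of $Z$. So $Z/r$ is inscribed, and repeating this gives the claim for $Z/U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{angle}]
The plane of $r$ and $s$ belongs to an inscribed centrally symmetric $2m$-gon. If its edges subtend the central angles $2\varphi_i$, then $\varphi_1+\dots+\varphi_m=\pi/2$, and consecutive generators make the angle $\varphi_i+\varphi_{i+1}$. This angle is right for $m=2$ and acute for $m\ge3$. So under our hypotheses $r$ and $s$ are not consecutive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bases}]
$(i)$ If two elements $r,s$ of a base had $\ip rs>0$, there would be a generator $\lambda r-\mu s$ with $\lambda,\mu>0$. It or its negative lies in the semi-star, so $r$ or $s$ would not be extreme. Vectors in an open half-space with pairwise nonpositive inner products are independent.

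$(ii)$ If $Z$ is reducible, the graph is clearly disconnected. Conversely, let the base split into orthogonal parts $\Delta_1$ and $\Delta_2$. Suppose that the semi-star contains $r=r_1+r_2$ with nonzero $r_i\in\cone\Delta_i$. Choose $r$ with $h(r_1)/h(r_2)$ minimal, where $h$ is the sum of the coefficients in the base.

Some $\alpha\in\Delta_1$ has $\ip r\alpha>0$. So a positive multiple $s$ of some $r-\mu\alpha$, with $\mu>0$, is a generator. It has a positive coefficient and hence lies in the semi-star. By minimality $s\in\cone\Delta_2$. Now $s\perp\alpha$, and their plane contains $r$. Lemma~\ref{angle} gives a generator strictly between $s$ and $-\alpha$, which has coefficients of both signs. This is impossible, so no such $r$ exists and $Z$ is reducible.

$(iii)$ Let $c'\in U$ and $c''\in U^\perp$ define the two semi-stars, and take the semi-star defined by $c''+\varepsilon c'$ for small $\varepsilon>0$. Its cone is simplicial, has $\cone\Delta'$ as a face, and projects onto $\cone\Delta''$.

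$(iv)$ Put a generator $\alpha$ into a base. The projections of two other base elements $\beta_1,\beta_2$ along $\alpha$ have the inner product
\[\ip{\beta_1}{\beta_2}-\ip{\beta_1}\alpha\ip{\beta_2}\alpha/\|\alpha\|^2.\]
It is negative if $\beta_1,\beta_2$ are adjacent or are both adjacent to $\alpha$. So the graph stays connected and $Z/\alpha$ is irreducible. Repeating this gives the claim for $Z/U$. For the last assertion, extend a base of the flat to a base of $Z$, and add adjacent elements one at a time.
\end{proof}

\end{document}
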